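\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\tF}{\widetilde F}
\newcommand{\tT}{\widetilde T}

\title{A short proof of the Paoluzzi--Paris theorem\\
on the Lawrence--Krammer--Bigelow representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The braid group $B_n$ acts on the twisted second homology of the space of pairs
of points in an $n$-punctured plane. Paoluzzi and Paris showed that this module
contains a copy of the Lawrence--Krammer--Bigelow representation which has full
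rank, is proper for $n\ge3$, and contains every other copy for $n\ge4$. We give
a short proof of their theorem. Poincar\'e duality identifies the homology with
a module of square matrices whose rows and columns sum to zero. Suitably
normalized, the sums of such a matrix over its upper right corners transform by
the Lawrence--Krammer--Bigelow formulae.

\medskip\noindent
\textbf{AMS Classification}\quad 20F36; 55N25, 55R80

\noindent
\textbf{Keywords}\quad Braid groups, twisted homology, Poincar\'e duality
\end{abstract}

\section{Introduction}

Fix $n\ge2$, put $R=\Z[x^{\pm1},y^{\pm1}]$, and let $W$ be the free $R$-module
on symbols $e_{ij}$, $1\le i<j\le n$. It carries endomorphisms
$\rho_1,\dots,\rho_{n-1}$, which we write in the form due to Digne \cite{Dig}:
\begin{equation}\label{rho}
\rho_k(e_{ij})=\begin{cases}
xe_{i-1,j}+(1-x)e_{ij}&\text{if }k=i-1,\\
e_{i+1,j}-xy(x-1)e_{k,k+1}&\text{if }k=i<j-1,\\
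-x^2y\,e_{k,k+1}&\text{if }k=i=j-1,\\
e_{ij}-y(x-1)^2e_{k,k+1}&\text{if }i<k<j-1,\\
e_{i,j-1}-xy(x-1)e_{k,k+1}&\text{if }i<j-1=k,\\
xe_{i,j+1}+(1-x)e_{ij}&\text{if }k=j,\\
e_{ij}&\text{otherwise.}
\end{cases}
\end{equation}
These operators owe their importance to the following result.

\begin{theorem}[Bigelow \cite{Big1}; Krammer \cite{Kra1,Kra2}]\label{linear}
Sending each standard generator $\sigma_k$ to $\rho_k$ defines a faithful
action of the braid group $B_n$ on $W$.
\end{theorem}

An \emph{equivalence} between two representations of $B_n$ on $R$-modules is an
additive equivariant bijection $f$ such that $f(\kappa v)=\nu(\kappa)f(v)$ for
some automorphism $\nu$ of $R$. As in \cite{PP}, a representation equivalent to
$W$ is called an \emph{LKB representation}.

There is also a topological representation of $B_n$, going back to Lawrence
\cite{Law}, on a twisted homology module $\HH=H_2(F_n;\Gamma_\pi)$ whose
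definition is recalled below. Bigelow \cite{Big1} identified it with $W$ over
the field $\Q(x,y)$. Paoluzzi and Paris \cite{PP} found that the two differ over
$R$. They collapse a Salvetti complex, exhibit cycles in the resulting
$2$-complex, and compute a cellular approximation of each $\sigma_k$ on every
$2$-cell. Budney \cite{Bud} makes a similar computation in a complex given by
Morse theory. Bigelow \cite{Big2} represents a basis of $\HH$ by closed surfaces
of genus one, two and three, relying on the earlier $2$-complexes for the rank
and for the matrices. Borel--Moore homology is easier to handle and yields
Krammer's matrices \cite{Big3}. It agrees with ordinary homology for generic
coefficients, by a theorem of Kohno, but that comparison does not apply over
$R$; see \cite{AP}.

The purpose of this note is to give a short, self-contained proof of the main
theorem of \cite{PP}.

\begin{theorem}[Paoluzzi and Paris {\cite[Theorem 1.2]{PP}}]\label{main}
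The representation $\HH$ has a sub-representation $V$ with the following
properties.
\begin{enumerate}
\item[\rm(i)] $V$ is an LKB representation.
\item[\rm(ii)] If $n\ge3$, then $V\ne\HH$.
\item[\rm(iii)] If $n\ge4$, then $V$ contains every sub-representation of $\HH$
which is an LKB representation.
\item[\rm(iv)] $V\otimes\Q(x,y)=\HH\otimes\Q(x,y)$.
\end{enumerate}
\end{theorem}

Instead of mapping $W$ into $\HH$ by constructing cycles, we map $\HH$ into $W$
by taking intersection numbers. Up to a power of $x$, the $e_{ij}$-coordinate of
a class is its intersection with the product of two half-lines, one below the
puncture $i$ and one above the puncture $j$. This defines an injection
$\Phi\colon\HH\to W$ with
\[
\delta W\subset\Phi(\HH)\subset W,\qquad\text{where }\delta=(1-y)(1+xy),
\]
and $V$ will be $\Phi^{-1}(\delta W)$. No model complex or cellular
approximation is needed, since the braid action can be read off from the effect
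of a half twist on three arcs.

We use Poincar\'e duality and the elementary properties of cohomology with
compact supports and of locally finite homology. Neither Theorem \ref{linear}
nor any result of \cite{PP} is assumed. In particular, the freeness of $\HH$, a
separate result of \cite{PP} and \cite{Big2}, is neither used nor reproved.

Several ideas are borrowed. Pairing homology classes with products of arcs, and
cutting a square into two triangles to obtain the factor $1-y$, come from
\cite{Big2}. The cells of real configurations appear in
\cite[Lemma 3.1]{Big3}, and our filtration is a coarse form of the
Fox--Neuwirth decomposition \cite{FN}; see \cite{Hoa} for a version for
punctured planes. The eigenvalue argument for (iii) is that of \cite{PP}.

\medskip
It remains to define $\HH$. Let $X=\C\setminus\{1,\dots,n\}$, let $F_n$ be the
space of unordered pairs $\{z,w\}$ of distinct points of $X$, and put
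$P(z)=(1-z)\cdots(n-z)$. The local system $\Gamma_\pi$ assigns $x^ay^b$ to a
loop along which $P(z)P(w)$ and $(w-z)^2$ have winding numbers $a$ and $b$. The
corresponding covering is
\[
\tF=\bigl\{(\{z,w\},\theta,\varphi)\bigm|
\theta\text{ is an argument of }P(z)P(w),\
\varphi\text{ is an argument of }(w-z)^2\bigr\},
\]
and $\HH=H_2(\tF;\Z)$. The deck group is generated by the maps $\xi$ and $\eta$
which add $2\pi$ to $\theta$ and to $\varphi$, respectively.

Let $D_k$ be the open disc of radius $1$ about $k+\frac12$. The half twist $T_k$
rotates the circle of radius $r$ about $k+\frac12$ counterclockwise, through the
angle $\pi$ if $r\le\frac12$ and the angle $2\pi(1-r)$ if $\frac12\le r\le1$. It
is the identity outside $D_k$. The induced homeomorphism of $F_n$ preserves both
winding numbers, so it has a lift $\tT_k$ which commutes with $\xi$ and $\eta$
and is the identity over the pairs lying outside $D_k$. These lifts give the
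monodromy action of $B_n$ on $\HH$.

We let $x$, $y$ and $\sigma_k$ act on homology through $\xi^{-1}$, $\eta^{-1}$
and $\tT_k^{-1}$. The other orientation conventions give equivalent
representations, and so do not affect Theorem \ref{main}. Indeed, inverting $x$
or $y$ is an automorphism of $R$, and the involution
$(\{z,w\},\theta,\varphi)\mapsto(\{\bar z,\bar w\},-\theta,-\varphi)$ conjugates
$\xi$, $\eta$ and all the $\tT_k$ to their inverses.

\section{The half-plane pairing}

Since $\tF$ is an oriented $4$-manifold, Poincar\'e duality identifies $\HH$
with $H^2_c(\tF;\Z)$. On this group $x$, $y$ and $\sigma_k$ act by pull-back
under $\xi$, $\eta$ and $\tT_k$.

By a \emph{surface} we mean an oriented $2$-manifold $S$ with a map to $\tF$
whose projection to $F_n$ is proper. A class $v\in\HH$ has a value
$v\cdot S\in\Z$ on $S$, and we set
\[
\langle v,S\rangle=\sum_{a,b\in\Z}(v\cdot\xi^a\eta^bS)\,x^{-a}y^{-b}\in R.
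\]
The sum is finite by properness. It is $R$-linear in $v$, depends only on the
locally finite homology class of $S$, and satisfies
\begin{equation}\label{rules}
\langle v,\xi S\rangle=x\langle v,S\rangle,\qquad
\langle v,\eta S\rangle=y\langle v,S\rangle,\qquad
\langle\sigma_kv,S\rangle=\langle v,\tT_kS\rangle.
\end{equation}

Let $I_0,\dots,I_n$ be the components of $X\cap\mathbb R$, numbered and oriented
from left to right. On $X^\pm=\{z\in X\mid\pm\operatorname{Im}z\ge0\}$, let
$\theta^\pm$ be the continuous argument of $P$ which vanishes on $I_0$. Its
value on $I_p$ is $\mp p\pi$. Put
$\Omega=\{(z,w)\in X^-\times X^+\mid z\ne w\}$ and define
$s\colon\Omega\to\tF$ by
\[
s(z,w)=\bigl(\{z,w\},\ \theta^-(z)+\theta^+(w),\ 2\arg(w-z)\bigr),
\qquad\arg(w-z)\in[0,\pi].
\]
The projection of $s$ to $F_n$ is proper. The definition gives
\begin{equation}\label{swap}
s(w,z)=\xi^{q-p}\eta\,s(z,w)\qquad\text{for }z\in I_p,\ w\in I_q,\ z<w.
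\end{equation}

Let $\alpha\subset X^-$ and $\beta\subset X^+$ be properly embedded oriented
open arcs. We write $\alpha\times\beta$ for the surface obtained by deleting the
diagonal from their product and applying $s$, and we put
\[
v(\alpha,\beta)=\langle v,\alpha\times\beta\rangle.
\]
Products, restriction to an open subset and proper push-forward are all defined
on locally finite homology. Hence $v(\alpha,\beta)$ depends only on the classes
of $\alpha$ in $X^-$ and of $\beta$ in $X^+$, and is additive in each. We extend
it $R$-bilinearly.

Each of $X^\pm$ is a closed disc with the boundary points $1,\dots,n,\infty$
removed, so the class of an arc is determined by its two ends. For
$1\le i,j\le n$, an arc from $\infty$ to $i$ in $X^-$ and an arc from $j$ to
$\infty$ in $X^+$ therefore have the respective classes
\[
\alpha_i=I_0+\dots+I_{i-1},\qquad\beta_j=I_j+\dots+I_n.
\]
Put $a_i=x^{-i}\alpha_i$ and $b_j=x^{j-1}\beta_j$. The map announced in the
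introduction is
\[
\Phi\colon\HH\to W,\qquad\Phi(v)=\sum_{i<j}v(a_i,b_j)\,e_{ij}.
\]

\section{Determining the homology}

Call a matrix $m=(m_{pq})_{0\le p,q\le n}$ \emph{balanced} if each of its rows
and columns sums to zero and
\begin{equation}\label{sym}
m_{qp}=-x^{q-p}y\,m_{pq}\qquad\text{for }p<q.
\end{equation}

\begin{proposition}\label{matrices}
The formula $m_{pq}=v(I_p,I_q)$ identifies $\HH$ with the module of balanced
matrices over $R$ whose diagonal entries are divisible by $1-y$.
\end{proposition}

\begin{proof}
Let $Y\subset\tF$ be the preimage of the set of pairs with at least one real
point, and $Z\subset Y$ that of the set of pairs with two real points. Both are
closed. Let $U^\pm$ be the open upper and lower half-planes.

The pairs with no real point form three components. One is $U^-\times U^+$. Each
of the other two is homotopy equivalent to a circle, with monodromy
$\eta^{\pm1}$ of infinite order. So the components of $\tF\setminus Y$ are
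contractible $4$-manifolds. Their groups $H^2_c$ and $H^3_c$ vanish by duality,
whence $\HH=H^2_c(Y)$. The components of $Y\setminus Z$ are open $3$-cells,
namely the translates of the sets $s(U^-\times I_q)$ and $s(I_p\times U^+)$.
Thus we have an exact sequence
\[
0\longrightarrow\HH\longrightarrow H^2_c(Z)
\overset{d}{\longrightarrow}H^3_c(Y\setminus Z).
\]

The components of $Z$ are the translates of the open $2$-cells
\[
C_{pq}=\{s(z,w)\mid z\in I_p,\ w\in I_q,\ z<w\},\qquad p\le q.
\]
A class $v\in H^2_c(Z)$ is therefore the same as an arbitrary family of elements
$\langle v,C_{pq}\rangle$ of $R$. Exchanging $z$ and $w$ reverses orientation,
so \eqref{swap} gives
\[
I_p\times I_q=C_{pq},\quad I_q\times I_p=-\xi^{q-p}\eta\,C_{pq}\quad(p<q),
\qquad I_p\times I_p=C_{pp}-\eta\,C_{pp}.
\]
Hence $v\mapsto m$ identifies $H^2_c(Z)$ with the matrices which satisfy
\eqref{sym} and have diagonal entries divisible by $1-y$.

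Finally, $U^-\times I_q$ is the interior of the $3$-manifold
$\Omega\cap(X^-\times I_q)$, which $s$ maps properly into $Y$ with boundary
$\pm\sum_pI_p\times I_q$. So $dv$ vanishes on all translates of
$s(U^-\times I_q)$ if and only if column $q$ of $m$ sums to zero. In the same
way, the translates of $s(I_p\times U^+)$ give the condition on row $p$.
\end{proof}

The \emph{outer entries} of $m$ are the $m_{pq}$ with $q\ge p+2$.

\begin{lemma}\label{outer}
A balanced matrix over $R$, or over $R/(y-1)$, is determined by its outer
entries. Any family of multiples of $1+xy$ occurs as the outer entries of such a
matrix.
\end{lemma}

\begin{proof}
Assume \eqref{sym}. For $1\le i\le n$, the sum of the entries in the first $i$
rows minus the sum of those in the first $i$ columns is
\[
\sum_{p<i\le q}(1+x^{q-p}y)\,m_{pq}
=(1+xy)\,m_{i-1,i}+(\text{a linear combination of outer entries}).
\]
The matrix is balanced if and only if these $n$ expressions and the row sums
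vanish. As $1+xy$ is not a zero divisor in either ring, the first conditions
determine the $m_{i-1,i}$, and they can be solved if $1+xy$ divides the outer
entries. Then \eqref{sym} gives the entries below the diagonal, and the row sums
give the diagonal.
\end{proof}

\begin{proposition}\label{image}
The map $\Phi$ is injective. Moreover:
\begin{enumerate}
\item[\rm(a)] $\Phi(\HH)$ contains $\delta W$;
\item[\rm(b)] $\Phi(\HH)\ne\delta W$ if $n\ge3$;
\item[\rm(c)] if $\lambda e_{12}\in\Phi(\HH)$, then $\delta$ divides $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i<j$, the $e_{ij}$-coordinate of $\Phi(v)$ is $x^{j-i-1}$ times the corner
sum
\begin{equation}\label{corner}
v(\alpha_i,\beta_j)=\sum_{p<i,\ q\ge j}m_{pq}.
\end{equation}
This sum consists of $m_{i-1,j}$ and of entries further from the diagonal. So
the coordinates of $\Phi(v)$ are obtained from the outer entries by a triangular
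substitution which is invertible over $R$. By Lemma \ref{outer}, $\Phi$ is
injective. Also, $\Phi(v)\in\delta W$ if and only if $\delta$ divides all outer
entries.

(a) Given a family of multiples of $\delta$, divide it by $1-y$, extend it to a
balanced matrix by Lemma \ref{outer}, and multiply the result by $1-y$. This
gives an element of $\HH$ with the prescribed outer entries.

(b) Let $g_p$ and $h_p$ be the coefficients of $t^p$ in $g(t)=(t-1)(t-x)$ and
$h(t)=tg(t)$. Both polynomials have degree at most $n$ and vanish at $1$ and at
$x$. Hence
\[
\mu_{pq}=x^p(g_ph_q-h_pg_q)
\]
defines a balanced matrix over $R/(y-1)=\Z[x^{\pm1}]$, with zero diagonal. Let
$m$ be the balanced matrix over $R$ with outer entries $(1+xy)\mu_{pq}$. By the
uniqueness in Lemma \ref{outer}, $m\equiv(1+x)\mu$ modulo $y-1$. Its diagonal is
thus divisible by $1-y$, and $m$ belongs to $\HH$. But $\delta$ does not divide
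$m_{03}=x(1+xy)$.

(c) Let $\Phi(v)=\lambda e_{12}$. Taking $i=1$ in \eqref{corner}, we find
$m_{02}=\lambda$ and $m_{0q}=0$ for $q>2$. Row $0$ and column $0$ now give
\[
m_{00}+m_{01}+\lambda=0,\qquad m_{00}-xy\,m_{01}-x^2y\lambda=0,
\]
so that $(1+xy)m_{00}=xy(x-1)\lambda$. Since $1-y$ divides $m_{00}$, it follows
that $\delta$ divides $xy(x-1)\lambda$. The ring $R$ is a unique factorization
domain and $\delta$ is prime to $xy(x-1)$, so $\delta$ divides $\lambda$.
\end{proof}

\begin{remark}
Put $E_{ij}=\Phi^{-1}(\delta e_{ij})$. The class found in (b) is
$x^2(E_{12}+E_{23}-E_{13})/(y-1)$. Up to a unit, this is the combination used
for the same purpose in \cite{PP}.
\end{remark}

\section{Determining the action}

Fix $k\in\{1,\dots,n-1\}$ and $v\in\HH$. Write $T=T_k$, $c=k+\frac12$ and
$v'=\sigma_kv$, and let $\tau$ be the transposition of $k$ and $k+1$.

\begin{lemma}\label{arcs}
\leavevmode
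\begin{enumerate}
\item[\rm(a)] If $i\ne k+1$ and $j\ne k$, then
$v'(\alpha_i,\beta_j)=v(\alpha_{\tau(i)},\beta_{\tau(j)})$.
\item[\rm(b)] If $l\ne k,k+1$, then $v'(I_k,\beta_l)=-x\,v(I_k,\beta_l)$ and
$v'(\alpha_l,I_k)=-x\,v(\alpha_l,I_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\alpha$ and $\beta$ are disjoint arcs with
$\alpha,T\alpha\subset X^-$ and $\beta,T\beta\subset X^+$. Their product is
connected, and on it $\tT s(z,w)$ and $s(Tz,Tw)$ are two lifts of one map. So
$\tT s(z,w)=\gamma\,s(Tz,Tw)$ for a single deck transformation $\gamma$, and
\eqref{rules} gives
\[
v'(\alpha,\beta)=\langle v,\gamma(T\alpha\times T\beta)\rangle.
\]

(a) For $l\ne k,k+1$, represent $\alpha_l$ and $\beta_l$ by vertical half-lines.
These miss $D_k$ and are fixed by $T$. Represent $\alpha_k$ by the arc which
rises vertically to $c-1$ and then follows the real axis to $k$. Represent
$\beta_{k+1}$ by the arc which follows the real axis from $k+1$ to $c+1$ and
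then rises vertically. As $T$ rotates counterclockwise through angles at most
$\pi$, the arc $T\alpha_k$ stays in $X^-$ and ends at $k+1$, while
$T\beta_{k+1}$ stays in $X^+$ and starts at $k$. The chosen arcs $\alpha_i$ and
$\beta_j$ are disjoint, and both contain points outside $D_k$, so $\gamma=1$.

(b) Since $T$ reverses $I_k$, we must show that $\gamma=\xi$. Fix $w\in\beta_l$,
and let $z$ rise along the vertical radius from the bottom of $D_k$ to $c$. The
path $\tT s(z,w)$ is the lift of $\{Tz,w\}$ with the same initial point as the
path $s(z,w)$. The point $Tz$ crosses the real axis once, to the right of $k+1$,
and reaches $c$ from above. Its path, followed by the radius in reverse, winds
once counterclockwise about $k+1$, and does not wind about $w$ or any other
puncture. Hence $\tT s(c,w)=\xi\,s(c,w)$, as required. For the second formula,
fix $z\in\alpha_l$ and let $w$ descend from the top of $D_k$ to $c$. The
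resulting loop winds once counterclockwise about $k$, and again $\gamma=\xi$.
\end{proof}

\begin{proposition}\label{equivariant}
We have $\Phi(\sigma_kv)=\rho_k\Phi(v)$.
\end{proposition}

\begin{proof}
Write $v_{ij}=v(a_i,b_j)$, and likewise for $v'$. Lemma \ref{arcs}(a) gives
$v'_{ij}=v_{ij}$ if $i,j\notin\{k,k+1\}$. Since $\alpha_{k+1}=\alpha_k+I_k$ and
$\beta_k=I_k+\beta_{k+1}$, the two parts of the lemma give, for $i<k$ and
$j>k+1$,
\begin{align*}
v'_{kj}&=x\,v_{k+1,j},&v'_{k+1,j}&=v_{kj}+(1-x)v_{k+1,j},\\
v'_{i,k+1}&=x\,v_{ik},&v'_{ik}&=v_{i,k+1}+(1-x)v_{ik}.
\end{align*}
The remaining coordinate is
$v'_{k,k+1}=v'(\alpha_k,\beta_{k+1})=v(\alpha_{k+1},\beta_k)$. We use first that
the rows and columns of the matrix $m$ of $v$ sum to zero, and then \eqref{sym}:
\[
v'_{k,k+1}=\sum_{p\le k\le q}m_{pq}=\sum_{p<k<q}m_{qp}
=-y\,v\Bigl(\sum_{p<k}x^{-p}I_p,\ \sum_{q>k}x^qI_q\Bigr).
\]
With $a_0=b_{n+1}=0$, we have $x^{-p}I_p=xa_{p+1}-a_p$ and
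$x^qI_q=xb_q-b_{q+1}$. Therefore
\begin{align*}
v'_{k,k+1}
&=-y\,v\Bigl(xa_k+(x-1)\sum_{i<k}a_i,\ \ xb_{k+1}+(x-1)\sum_{j>k+1}b_j\Bigr)\\
&=-x^2y\,v_{k,k+1}
-xy(x-1)\Bigl(\sum_{j>k+1}v_{kj}+\sum_{i<k}v_{i,k+1}\Bigr)
-y(x-1)^2\sum_{i<k,\ j>k+1}v_{ij}.
\end{align*}
By \eqref{rho}, the $v'_{ij}$ just found are the coordinates of
$\rho_k\bigl(\sum v_{ij}e_{ij}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $V=\Phi^{-1}(\delta W)$. It is a sub-representation of $\HH$ by Proposition
\ref{equivariant}.

\medskip\noindent\emph{Proof of} (i).
By Propositions \ref{image}(a) and \ref{equivariant}, the injection
$\delta^{-1}\Phi\colon V\to W$ is an equivariant isomorphism of $R$-modules.

\medskip\noindent\emph{Proof of} (ii).
This is Proposition \ref{image}(b).

\medskip\noindent\emph{Proof of} (iii).
The operator $\rho_1$ multiplies $e_{12}$ by $-x^2y$. Modulo $e_{12}$, it fixes
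the $e_{ij}$ with $i\ge3$, and acts on each pair $e_{1j},e_{2j}$ with $j\ge3$ by
$\bigl(\begin{smallmatrix}0&x\\1&1-x\end{smallmatrix}\bigr)$. Its characteristic
polynomial is therefore
\[
(t+x^2y)\,(t+x)^{n-2}\,(t-1)^{(n-1)(n-2)/2},
\]
and for $n\ge4$ the only simple root is $-x^2y$.

Let $f\colon W\to V'$ be an equivalence onto a sub-representation of $\HH$, with
associated automorphism $\nu$. The vectors $\Phi f(e_{ij})$ form a basis of
$W\otimes\Q(x,y)$, in which the matrix of $\rho_1$ is obtained from \eqref{rho}
by applying $\nu$. So $\nu$ fixes the characteristic polynomial, and hence its
simple root. It follows that $\Phi f(e_{12})$ is an eigenvector for $-x^2y$,
that is, $\Phi f(e_{12})=\lambda e_{12}$ with $\lambda\in R$. By Proposition
\ref{image}(c), $f(e_{12})\in V$.

Now $e_{12}$ generates $W$ as a representation. Indeed, the case $k=j$ of
\eqref{rho} produces $e_{13},\dots,e_{1n}$ in turn, and the case $k=i<j-1$ then
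produces the other $e_{ij}$ by induction on $i$. Thus $V'=f(W)\subset V$.

\medskip\noindent\emph{Proof of} (iv).
Since $\Phi(\HH)\subset W$, we have $\delta\HH\subset V\subset\HH$.
\end{proof}

\end{document}
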